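\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{Chord Diagrams and Quantization on Closed Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Andersen, Mattes and Reshetikhin quantized the Poisson algebra of chord
diagrams on a surface with boundary, by a star product that descends to every
quotient by local relations. We prove that no such star product exists on a
closed surface of genus $g\geq 2$. There is a single set of local relations
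whose quotient, on each of these surfaces, has no deformation quantization at
all.

We also construct the universal Vassiliev invariant of a closed surface on all
diagrams whose components carry free groups, and hence in all degrees up to
$2g-2$. This construction works in closed hyperbolic $3$-manifolds as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chord diagrams on an oriented surface $\Sigma$ form a Poisson algebra
$ch(\Sigma)$. It extends Goldman's algebra of loops \cite{Go} and maps to the
functions on moduli spaces of flat connections \cite{AMR1}. When $\Sigma$ has
boundary, Andersen, Mattes and Reshetikhin \cite{AMR2} construct a universal
Vassiliev invariant of links in $\Sigma\times[0,1]$ and use it to turn the
stacking of links into a star product on $ch(\Sigma)$. Every subspace defined
by local relations is an ideal for this product. That is what makes their
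quantization universal: one product serves for all the quotients at once. They
expected a universal invariant to exist for closed surfaces too, and left that
case open.

The main result of this paper, theorem \ref{main}, is that this universal
quantization is impossible on every closed surface of genus $g\geq2$. We give
local relations for which the quotient of $ch(\Sigma)$ has no deformation
quantization. No assumption is made on where the star product comes from. The
relations are those of a small Lie supergroup, and the obstruction lies at the
generic point of its moduli space, where we can compute everything.

The universal invariant itself behaves better. In theorem \ref{free} we
construct it, in all degrees, on the diagrams whose connected components carry
free subgroups of $\pi_1\Sigma$. In particular every weight system of degree
at most $2g-2$ comes from a link invariant. The same argument proves
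Kontsevich's theorem, up to any given degree, in a finite cover of any closed
hyperbolic $3$-manifold. We do not decide whether the universal invariant
exists on the remaining diagrams, although we show that simply connected simple
groups see no obstruction there. The torus is not treated.

The closest earlier work is the following. The preprint \cite{AM} claims a
universal invariant for closed surfaces and announces its locality; we discuss
it in remark \ref{AMremark}. For braids on closed surfaces there is a universal
invariant \cite{GMP}, but no multiplicative one \cite{BF}. The latter result
restricts invariants of braids, whereas theorem \ref{main} excludes arbitrary
star products. Vassiliev \cite{Va} described obstructions to integrating weight
systems in general $3$-manifolds. The use of covering spaces to construct
universal invariants is due to Lieberum \cite{Lie}. Poisson algebras without
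quantization were first found by Mathieu \cite{Ma}, and the idea of obstructing
a quantization by a semisimple Lie algebra of nilpotent functions comes from
his examples. For other quantizations of moduli spaces see \cite{LS},
\cite{Pu} and, for closed surfaces and a fixed reductive group, \cite{BBJ}.

\section{Links and chord diagrams}

\subsection{Finite type invariants}

We work over $\C$. Let $M$ be an oriented $3$-manifold and $L(M)$ the span of
the isotopy classes of framed oriented links in $M$. For a singular link $K$
with $n$ double points, $\nabla K\in L(M)$ is the alternating sum of its $2^n$
resolutions. These sums span the subspace $L_n(M)$.

A \emph{chord diagram in $M$} is a homotopy class of maps to $M$ from a union
of oriented core circles and chords, each chord being sent to a point. Their
span modulo the 4T-relations is $ch(M)=\bigoplus_n ch^{(n)}(M)$, graded by the
number of chords. It is a commutative algebra under union, with completion
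$\overline{ch(M)}$. A singular link $K$ defines a diagram $D(K)$. We write
$ch(\Sigma)$ for $ch(\Sigma\times[0,1])$.

\begin{definition}
A \emph{universal invariant} is a linear map $V:L(M)\to\overline{ch(M)}$ such
that, for every singular link $K$,
\begin{equation}\label{univ}
V(\nabla K)=D(K)+\text{terms of higher degree}.
\end{equation}
A \emph{weight system} of degree $n$ is a linear form $w$ on $ch^{(n)}(M)$. It
\emph{integrates} if there is a link invariant $v$ with $v(\nabla K)=w(D(K))$
for all $K$ with $n$ double points.
\end{definition}

\begin{theorem}[Andersen, Mattes, Reshetikhin \cite{AMR2}]\label{amr}
Let $B$ be a compact connected oriented surface with nonempty boundary. Then
$B\times[0,1]$ has a universal invariant $V_B$. If $L_0$ lies in a ball
disjoint from $L'$, then $V_B(L'\cup L_0)=V_B(L')\,V_B(L_0)$, and $V_B(L_0)$ is
a series of null-homotopic diagrams.
\end{theorem}

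The last sentence is read off from the construction in \cite{AMR2}. Move $L_0$
into one square of the decomposition used there, to the right of all other
strands, and bracket its strands together. Then no elementary tangle
contributes a chord between $L_0$ and $L'$.

\subsection{Local relations}

The Poisson bracket of two diagrams in general position on $\Sigma$ is
\begin{equation}\label{bracket}
\{D,D'\}=\sum_{p\in D\cap D'}\epsilon(p)\,D\cup_pD',
\end{equation}
where $\epsilon(p)$ is the intersection sign and $D\cup_pD'$ has a new chord at
$p$. A \emph{star product}, or \emph{deformation quantization}, of a Poisson
algebra $P$ is an associative $\C[[h]]$-bilinear product on $P[[h]]$ with
$x*y\equiv xy$ mod $h$ and $x*y-y*x\equiv h\{x,y\}$ mod $h^2$.

A \emph{chord tangle} is a chord diagram in a disk whose core may also contain
arcs ending on the boundary. A \emph{local relation} is a linear combination of
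chord tangles with the same endpoints. Given a set of local relations, insert
them in a disk of $\Sigma$ and complete them to diagrams in all possible ways.
The results span a Poisson ideal $W\subset ch(\Sigma)$.

\begin{definition}
A star product on $ch(\Sigma)$ is \emph{local} if $W[[h]]$ is a two-sided ideal
for every $W$ of this form.
\end{definition}

For surfaces with boundary, the star product of \cite{AMR2} is local by
\cite[section 4.3]{AMR2}.

\section{Universal invariants and covering spaces}

\subsection{Free diagrams}

In this subsection $M=\mathbb H^3/\pi$ is either a closed oriented hyperbolic
$3$-manifold, or $\Sigma\times\mathbb R$ with a Fuchsian metric, where $\Sigma$
is closed of genus $g\geq2$.

A connected diagram in $M$ \emph{carries} the image of its fundamental group, a
subgroup of $\pi$ defined up to conjugacy. We call a diagram \emph{free} if
each of its connected components carries a free group. The four diagrams in a
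4T-relation collapse to the same graph in $M$ by homotopy equivalences. So
$ch(M)$ is a direct sum according to the number of connected components and the
groups that they carry.

For a finitely generated free subgroup $H\subset\pi$ let
$p:M_H=\mathbb H^3/H\to M$ be the covering. Then $M_H$ is the interior of a
handlebody and, if $H\neq1$, its convex core is compact. In the Fuchsian case
this is classical. In the closed case it follows from the tameness theorem
\cite{Ag}, \cite{CG} and the covering theorem \cite{Ca}: a finitely generated
subgroup is convex cocompact or is virtually a closed surface group.

For $H\neq 1$ this has two consequences. The deck group $\Delta_H$ of $p$ is
finite, since it acts properly discontinuously on the core. Also, for each $r$,
the points of $M_H$ of injectivity radius at most $r$ form a compact set.
Indeed, translation lengths in $\pi$ are bounded below, so such points lie
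within a bounded distance of a closed geodesic, hence of the core.

\begin{theorem}\label{free}
There is a linear map $V:L(M)\to\overline{ch(M)}$ with the following property.
Let $K$ have $n$ double points. If $D(K)$ is free, then (\ref{univ}) holds.
Otherwise $V(\nabla K)$ has only terms of degree greater than $n$.
\end{theorem}

\noindent{\bf Proof:} Choose one $H$ in each conjugacy class of finitely
generated free subgroups. Identify $M_H$, preserving orientation, with the
interior of some $B\times[0,1]$. Let $\Pi$ be the projection of
$\overline{ch(M_H)}$ onto the part spanned by connected diagrams that carry all
of $H$.

Regard a nonempty link $L$ in $M$ as a map from a union of circles. Every lift
$\tilde L$ of this map to $M_H$ is a framed link. For $H\neq1$ put
\[
V_H(L)=\frac1{|\Delta_H|}\sum_{\tilde L}p_*\Pi V_B(\tilde L).
\]
For $H=1$ omit the factor and sum over the $\pi$-orbits of lifts. This makes
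sense because links in the same orbit are isotopic in $\mathbb H^3$.

\emph{The sums are finite.} Let $\ell$ be the total length of $L$ and let
$x\in\tilde L$. The distances from $x$ to the points of $\tilde L$ form a set
of measure at most $\ell$. So some sphere about $x$ of radius less than
$\ell+1$ misses $\tilde L$.

Suppose $H\neq1$ and the injectivity radius at $x$ exceeds $\ell+1$. Then the
sphere bounds a ball containing a nonempty sublink. By theorem \ref{amr} every
diagram in $V_B(\tilde L)$ is disconnected or null-homotopic, so
$\Pi V_B(\tilde L)=0$. Thus the lifts that contribute lie in a fixed compact
set, and there are finitely many of them. If $H=1$, the same argument shows
that a lift which contributes lies within distance $\ell+1$ of any of its
points. Such lifts form finitely many orbits. Since isotopies lift, $V_H$ is a
link invariant.

\emph{The leading term of $V_H$.} The lifts of each resolution of $K$
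correspond to the lifts $\tilde K$ of the circles of $K$. If some double point
of $K$ does not lift to a double point of $\tilde K$, then its two resolutions
give isotopic links in $M_H$, and these cancel in $\nabla K$. The remaining
$\tilde K$ are the lifts of $K$ as a graph. Each contributes
\[
p_*\Pi V_B(\nabla\tilde K)=p_*\Pi D(\tilde K)+\text{terms of degree}>n.
\]
Now $\Pi D(\tilde K)=0$ unless $K$ is connected and $\tilde K$ carries all of
$H$. A connected $K$ has such lifts exactly when it carries a conjugate of $H$,
and the deck group then permutes them simply transitively. Therefore, up to
terms of degree greater than $n$, we have $V_H(\nabla K)=D(K)$ if $K$ is
connected and carries $H$, and $V_H(\nabla K)=0$ otherwise.

\emph{Assembly.} The $V_H$ take values in different summands of $ch(M)$. In
each degree choose a linear retraction from the product of these summands onto
their direct sum. Applying it to $(V_H)_H$ gives an invariant $V^c$ with values
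in $\overline{ch(M)}$. Up to higher terms, $V^c(\nabla K)$ is $D(K)$ if $D(K)$
is connected and free, and $0$ otherwise. Put $V(\emptyset)=1$ and
\[
V(L)=\sum V^c(L_1)\cdots V^c(L_k),
\]
summed over the unordered partitions of $L$ into nonempty sublinks. In
$V(\nabla K)$ a partition contributes zero if some double point joins two
different parts. Otherwise it contributes $\prod_iV^c(\nabla K_i)$. This
product starts in degree at least $n$. Its term of degree $n$ vanishes unless
the $K_i$ are the connected components of $K$ and all of them are free, and in
that case it is $D(K)$. $\square$

\begin{corollary}
On a closed surface of genus $g\geq2$, every weight system that vanishes on the
diagrams which are not free integrates. In particular every weight system of
degree at most $2g-2$ integrates.
\end{corollary}

\noindent{\bf Proof:} For the first statement, compose the weight system with
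$V$. A connected diagram with $n$ chords has fundamental group of rank $n+1$.
Subgroups of finite index in $\pi_1\Sigma$ need at least $2g$ generators, and
subgroups of infinite index are free. So all diagrams with $n\leq2g-2$ are
free. $\square$

\begin{corollary}
For every $n$, every closed oriented hyperbolic $3$-manifold has a finite cover
in which all weight systems of degree at most $n$ integrate.
\end{corollary}

\noindent{\bf Proof:} By a theorem of Gromov, proved in \cite{KW}, there is a
constant $r(n)$ such that a group of isometries of $\mathbb H^3$ with at most
$n+1$ generators is free, provided each nontrivial element moves each point by
more than $r(n)$. By residual finiteness some finite cover has no closed
geodesic of length at most $r(n)$. In this cover all diagrams of degree at most
$n$ are free. $\square$

\subsection{The remaining diagrams}

Let $\Sigma$ be closed of genus $g\geq2$. Let $J^{(n)}\subset ch^{(n)}(\Sigma)$
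consist of the sums $\sum c_iD(K_i)$ for which $\sum c_i\nabla K_i\in L_{n+1}$,
and put $J=\bigoplus J^{(n)}$. By linear algebra, a weight system integrates if
and only if it vanishes on $J$, and a universal invariant exists if and only if
$J=0$. Theorem \ref{free} says that $J$ lies in the span of the diagrams that
are not free.

We may also colour the components by representations of a group $G$. There is
then a Poisson homomorphism $f$ from coloured diagrams to functions on the
moduli space $\mathcal M^G$ \cite{AMR1}, and we define $J$ in the same way.

\begin{proposition}
If $G$ is a simply connected complex simple group, then $f(J)=0$. Hence the
weight systems given by flat $G$-connections integrate in every degree.
\end{proposition}

\noindent{\bf Proof:} By \cite[sections 2.3 and 3.2]{AMR2} we have
$[L_m,L_n]\subset L_{m+n+1}$, and the commutator of two singular links is given
by (\ref{bracket}) modulo $L_{m+n+2}$. So $J$ is stable under brackets with all
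diagrams.

Embed $\Sigma\times[0,1]$ as the collar of a handlebody. By theorem \ref{amr},
$J$ maps to zero in the chord diagrams of the handlebody. Thus $f(J)$ vanishes
at every representation $\rho$ that factors through the handlebody group.
Choose such a $\rho$ with Zariski dense image. It is a smooth point of
$\mathcal M^G$, with symplectic tangent space $H^1(\Sigma;\g)$.

This space is a summand of $H^1(\Sigma;\End\g)$. Since $\mathrm{Ad}\,\rho$ is
irreducible, derivatives of traces detect the latter space \cite{LM}. So the
Hamiltonian vector fields of loops with adjoint colour span the tangent space
at $\rho$. They preserve $f(J)$, and therefore $f(J)$ vanishes to infinite
order at $\rho$. As $\mathcal M^G$ is irreducible \cite{Li}, we get $f(J)=0$.
$\square$

\begin{remark}\label{AMremark}
We do not know whether $J=0$. This is the claim of \cite{AM}. The proof there
(section 4.3) needs the faces on which a trivalent vertex reaches
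$\Sigma\times\{0\}$ and $\Sigma\times\{1\}$ to cancel, and we are unable to
confirm this step. Passing from one face to the other reverses the orientation
and also changes the sign of each of the three propagators, so the
contributions appear to add. The next section does not depend on whether $J=0$.
\end{remark}

\section{Quantization}

We first describe a Poisson algebra with no deformation quantization. We then
define the local relations, and show that this algebra is a localization of the
corresponding quotient of $ch(\Sigma)$.

\subsection{An algebraic obstruction}

Fix $n\geq2$. In the exterior algebra on $u_1,\dots,u_n,v_1,\dots,v_n$ let $A$
be the commutative subalgebra generated by the products $u_av_b$, to which we
give degree one. Its part of degree $k$ is the $\mathfrak{sl}_n$-module
$\Lambda^k\C^n\otimes(\Lambda^k\C^n)^*$. Put
\[
\omega=\sum_au_av_a,\qquad
\delta_a=u_1\cdots u_a\,v_{n-a+1}\cdots v_n\quad(0\leq a\leq n/2).
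\]
Then $\omega$ is invariant, and $\delta_a$ is a highest weight vector of weight
$\lambda_a=(1^a,0^{n-2a},(-1)^a)$. We mark the two factors of $A\otimes A$ by
$j=1,2$ and set
\[
S=(A\otimes A)/(\omega_1+\omega_2),\qquad
\s=\mathfrak{sl}_n\oplus\mathfrak{sl}_n .
\]

\begin{lemma}\label{hw}
Every highest weight of the $\s$-module $S$ has the form
$(\lambda_a,\lambda_b)$. The highest weight vectors of this weight form a free
module, with generator $\delta_a^{(1)}\delta_b^{(2)}$, over
$\C[\omega_1]/(\omega_1^{\,n+1-2\max(a,b)})$. In particular:
\begin{enumerate}
\item $\omega_1^2=\omega_2^2\neq0$ in $S$;
\item multiplication by $\delta_a^{(2)}$ is injective on the highest weight
vectors of weight $(\lambda_a,0)$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} By Pieri's rule, $\Lambda^k\C^n\otimes(\Lambda^k\C^n)^*$
is the multiplicity free sum of the modules of highest weights $\lambda_a$ with
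$a\leq\min(k,n-k)$. The nonzero elements $\omega^{k-a}\delta_a$ are its highest
weight vectors. So those of weight $(\lambda_a,\lambda_b)$ in $A\otimes A$ form
a free module of rank one over
\[
\C[\omega_1,\omega_2]/(\omega_1^{\,n+1-2a},\ \omega_2^{\,n+1-2b}).
\]
Taking highest weight vectors is exact, so it remains to set
$\omega_2=-\omega_1$. $\square$

\begin{proposition}\label{obstruction}
Let $R$ be a Poisson algebra with a nilpotent Poisson ideal $\n$. Assume that
$\bigoplus_d\n^d/\n^{d+1}\cong \mathbb K\otimes S$ as graded algebras, for some
field $\mathbb K\supset\C$. Assume also that, for some
$\kappa_1,\kappa_2\in\C^*$, the elements
\[
e^{(j)}_{ab}=\kappa_j^{-1}u_a^{(j)}v_b^{(j)}
\]
of the Lie algebra $\n/\n^2$ satisfy the commutation relations of the matrix
units of $\mathfrak{gl}_n\oplus\mathfrak{gl}_n$. If $R$ has a deformation
quantization, then $\kappa_1^2=\kappa_2^2$.
\end{proposition}

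\noindent{\bf Proof:} The Lie algebra $\n/\n^2$ acts on $\mathbb K\otimes S$ by
derivations. The action is trivial on $\mathbb K$, because $\n$ is a Poisson
ideal. So it restricts to the natural action of $\s$.

Let $R_h$ be $R[[h]]$ with a star product. A nonzero $x\in R_h[h^{-1}]$ has a
nonzero \emph{leading term} in $\mathbb K\otimes S$: take its lowest
coefficient in $h$, and then the class of that coefficient in $\n^d/\n^{d+1}$
for the largest possible $d$. If $x*y=0$, then the product of the leading terms
of $x$ and $y$ is zero.

\emph{Step 1: $\s$ lifts to $R_h$.} Give $R_h$ the Lie bracket
$h^{-1}(x*y-y*x)$. Let $\mathfrak l_{m,d}$ consist of the elements of $h^mR_h$
whose coefficient of $h^m$ lies in $\n^d$. Then
$\mathfrak l=\mathfrak l_{0,1}$ is a Lie subalgebra. In lexicographic order,
the later $\mathfrak l_{m,d}$ form a decreasing sequence of ideals of
$\mathfrak l$, and $\mathfrak l$ is complete for this filtration. The
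successive quotients are graded pieces of $\mathbb K\otimes S$, and
$\mathfrak l$ acts on them through $\mathfrak l/\mathfrak l_{0,2}=\n/\n^2$.

As $\s$-modules these quotients are direct sums of finite dimensional modules,
so their $H^2$ vanishes by Whitehead's lemma. Hence $\s\to\n/\n^2$ lifts step
by step to a Lie homomorphism $\sigma:\s\to\mathfrak l$. We obtain a
homomorphism of $\C$-algebras
\[
\varphi:U(\s)\to R_h[h^{-1}],\qquad \varphi(x)=\sigma(x)/h\quad(x\in\s).
\]
Let $\s$ act on $R_h[h^{-1}]$ by commutators. The leading term of a highest
weight vector is a highest weight vector of the same weight.

\emph{Step 2: the image of $\varphi$.} If $\varphi(e^{(j)}_{1n})^2$ were
nonzero, it would be a highest weight vector of weight $2\lambda_1$ for the
$j$-th factor. Lemma \ref{hw} excludes this. The kernel of $\varphi$ is stable
under the adjoint group, and the conjugates of the $e^{(j)}_{1n}$ span $\s$. So
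$\s$ has a basis whose elements have square zero in $U=\varphi(U(\s))$. By the
Poincar\'e--Birkhoff--Witt theorem $U$ is finite dimensional.

Therefore $U$ is a finite product of endomorphism algebras of irreducible
$\s$-modules. The highest root vectors have square zero on these modules. So
each has the form $\Lambda^k\C^n\otimes\Lambda^l\C^n$.

\emph{Step 3: each of these modules has $\min(k,n-k)=\min(l,n-l)$.} By symmetry
it is enough to rule out $a:=\min(k,n-k)>\min(l,n-l)$. Let
\[
\Delta^{(j)}=\det\bigl(e^{(j)}_{bc}\bigr)_{1\leq b\leq a,\ n-a<c\leq n}
\in U(\s).
\]
The entries of this minor commute. It is a highest weight vector of weight
$\lambda_a$ for the $j$-th factor, and it acts nontrivially on $\Lambda^m\C^n$
exactly when $a\leq m\leq n-a$. The leading term of $\varphi(\Delta^{(j)})$ is
$\pm a!\,\kappa_j^{-a}\delta_a^{(j)}$.

Let $\varepsilon\in U$ be the central idempotent of
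$\Lambda^k\C^n\otimes\Lambda^l\C^n$ and put
$x=\varepsilon*\varphi(\Delta^{(1)})$. Then $x$ is a nonzero highest weight
vector of weight $(\lambda_a,0)$, and $x*\varphi(\Delta^{(2)})=0$. So
$\delta_a^{(2)}$ kills the leading term of $x$. This contradicts lemma
\ref{hw}(2).

\emph{Step 4: the Casimir elements.} Let
\[
C_j=\sum_{a,b}e^{(j)}_{ab}e^{(j)}_{ba}
-\frac1n\Bigl(\sum_ae^{(j)}_{aa}\Bigr)^2\in U(\s).
\]
This Casimir element takes the same value on $\Lambda^k\C^n$ and
$\Lambda^{n-k}\C^n$. So step 3 gives $\varphi(C_1)=\varphi(C_2)$. Since
$\sum_{a,b}u_av_bu_bv_a=-\omega^2$, the leading term of $\varphi(C_j)$ is
\[
-\Bigl(1+\frac1n\Bigr)\kappa_j^{-2}\,\omega_j^2 .
\]
Lemma \ref{hw}(1) now gives $\kappa_1^2=\kappa_2^2$. $\square$

We will combine this with the following standard fact.

\begin{lemma}\label{loc}
If a Poisson algebra $P$ has a deformation quantization, then so does every
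localization of $P$.
\end{lemma}

\noindent{\bf Proof:} In $P_m=(P[[h]],*)/h^m$ every element $s$ satisfies
$(\operatorname{ad}s)^m=0$. Hence $s^mx\in P_ms$ for all $x$, and $xs=0$
implies $s^mx=0$. The same holds with the sides exchanged. So the preimage of a
multiplicative subset of $P$ is a denominator set in $P_m$. Ore localization is
exact, so the localized algebra is free over $\C[h]/h^m$ and reduces modulo $h$
to the localization of $P$. Now take the inverse limit over $m$. $\square$

\subsection{The local relations}

The Koszul sign rule is in force from here on. Let $E=\Lambda(\C^2)$, a super
vector space of dimension $2|2$. For $j=1,2$ let $\xi_j$ and $\partial_j$ be
exterior multiplication and contraction on $E$, and put $N_j=\xi_j\partial_j$.
Let $G\subset GL(E)$ be the supergroup of the operators
\[
y\prod_{j=1,2}\exp(\theta_j^+\xi_j)\exp(\theta_j^-\partial_j)\,x_j^{N_j},
\]
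where $y,x_1,x_2$ are even and invertible and the $\theta_j^\pm$ are odd. Its
even subgroup is a torus $T=(\C^*)^3$. Its Lie superalgebra $\g$ is spanned by
$1$ and the $N_j,\xi_j,\partial_j$. Define
\begin{align*}
t_j&=(\xi_j\otimes1-1\otimes\xi_j)(\partial_j\otimes1-1\otimes\partial_j)\\
&=N_j\otimes1+1\otimes N_j-\xi_j\otimes\partial_j+\partial_j\otimes\xi_j,\\
t&=t_1+2t_2 .
\end{align*}
The first line shows that $t$ is $G$-invariant. The second shows that it is a
symmetric element of $\g\otimes\g$. So $t$ satisfies the 4T-relation. Putting
$E$ on the core and $t$ on each chord, we evaluate any chord tangle to a
$G$-invariant tensor.

\begin{definition}\label{Wdef}
Let $W\subset ch(\Sigma)$ be the ideal defined by all local relations that
evaluate to the zero tensor.
\end{definition}

\begin{lemma}\label{inv}
\begin{enumerate}
\item $G$ is the stabilizer of $t$ in $GL(E)$.
\item Every $G$-invariant element of a tensor product of copies of $E$ and
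$E^*$ is the value of a linear combination of chord tangles.
\item The functor $Z\mapsto(\End E\otimes Z)^G$ is exact on rational
$G$-modules.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof:} The operators $t_1,t_2$ commute and satisfy $t_j^2=2t_j$.
On their four joint eigenspaces $t$ takes the distinct values $0,2,4,6$. So
both are polynomials in $t$.

(1) The stabilizer of $t$ fixes $t_j$. Hence it normalizes the span of the
tensor factors $1,N_j,\xi_j,\partial_j$ of $t_j$. In characteristic zero it
suffices to compare complex points and odd tangent vectors. A complex point of
the stabilizer fixes $N_j\otimes1+1\otimes N_j$. So it commutes with $N_1$ and
$N_2$ and rescales $\xi_1$ and $\xi_2$, which means that it lies in $T$. For an
odd tangent vector $z$, the commutator $[N_j,z]$ lies in the span of $\xi_j$
and $\partial_j$. Every odd operator on $E$ satisfies
$z=\sum_j[N_j,[N_j,z]]$, so $z\in\g$.

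(2) Since $G$ contains the scalars, it is enough to treat
$\End_G(E^{\otimes m})$ for $m\geq1$. Write $\C^m=\C(1,\dots,1)\oplus Y$, where
$Y$ consists of the vectors with coordinate sum zero. Then
\[
E^{\otimes m}=\Lambda(\C^m\otimes\C^2)
=\Lambda(\C^2)\otimes\Lambda Y\otimes\Lambda Y .
\]
The odd part of $\g$ generates all operators on the first factor. So the
commutant of $G$ consists of the operators on $\Lambda Y\otimes\Lambda Y$ that
preserve both degrees. The $\Lambda^kY\otimes\Lambda^lY$ are pairwise
nonisomorphic irreducible modules over
$\mathfrak{gl}(Y)\oplus\mathfrak{gl}(Y)$, so this Lie algebra generates the
commutant.

Let $\alpha\in Y$ be the difference of two basis vectors of $\C^m$. Placed on
the corresponding two strands, $t_j$ acts as $\alpha\otimes\alpha$ in the
$j$-th copy of $\mathfrak{gl}(Y)$. The $\alpha\otimes\alpha$ span the symmetric
endomorphisms of $Y$, and these generate $\mathfrak{gl}(Y)$ as a Lie algebra.
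Hence chords generate the commutant.

(3) Consider the summand of a $G$-module on which the scalars act with weight
one. On it the $\xi_j,\partial_j$ define an action of the Clifford algebra
$\End E$. So this summand is $E\otimes Z_0$, where $Z_0$ is the common kernel
of the $\partial_j$ and depends exactly on the module. Homomorphisms from $E$
form a $T$-weight space of $Z_0$. Thus $\Hom_G(E,-)$ is exact, and
$(\End E\otimes Z)^G=\Hom_G(E,E\otimes Z)$. $\square$

Now let $\Sigma$ be closed of genus $g\geq2$, with standard generators
$\gamma_1,\dots,\gamma_{2g}$ of $\pi=\pi_1\Sigma$. Let $\cO$ be the coordinate
ring of the superscheme $\Hom(\pi,G)$, and let $\rho$ be the universal
representation. Given a diagram on $\Sigma$, contract the holonomies along its
core arcs with a copy of $t$ at each chord. This defines an algebra
homomorphism
\[
f:ch(\Sigma)/W\to\cO^G .
\]
Let $s$ be the diagram without chords given by the loop $\gamma_1$.

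\begin{proposition}\label{skein}
The map $f$ becomes an isomorphism after inverting $s$.
\end{proposition}

\noindent{\bf Proof:} Let $X$ be the sum of $4g$ copies of $(\End E)^*$, one
for each $\gamma_i^{\pm1}$, and let $TX$ be its tensor algebra. Taking matrix
coefficients gives an equivariant surjection $TX\to\cO$. By lemma \ref{inv}(3)
it induces a surjection
\[
\mathrm{ev}:(\End E\otimes TX)^G\to(\End E\otimes\cO)^G .
\]

Define $\Phi:(\End E\otimes TX)^G\to ch(\Sigma)/W$ as follows. Represent an
invariant tensor by chord tangles in a disk, using lemma \ref{inv}(2). Join the
two endpoints belonging to each factor of $X$ by an arc in the corresponding
class $\gamma_i^{\pm1}$. Join the two endpoints belonging to $\End E$ by an arc
in the class $\gamma_1$. By the definition of $W$, the result does not depend
on the tangles chosen. By construction
\[
f(\Phi(z))=\operatorname{str}\bigl(\rho(\gamma_1)\,\mathrm{ev}(z)\bigr).
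\]

We claim that $\Phi$ vanishes on the kernel of $\mathrm{ev}$. By lemma
\ref{inv}(1), the kernel of $TX\to\cO$ is generated by the coefficients of four
kinds of tensor equations:
\begin{enumerate}
\item[(a)] the matrix coefficients supercommute;
\item[(b)] $\rho(\gamma_i)$ and $\rho(\gamma_i^{-1})$ are inverse;
\item[(c)] $\rho(\gamma_i)\otimes\rho(\gamma_i)$ commutes with $t$;
\item[(d)] the defining relation of $\pi$ holds.
\end{enumerate}
The coefficients of each equation are the image of an equivariant map
$Z\to TX$, where $Z$ is a tensor product of copies of $E$ and $E^*$. By lemma
\ref{inv}(3), the kernel of $\mathrm{ev}$ is spanned by the images of the
spaces $(\End E\otimes TX\otimes Z\otimes TX)^G$. By lemma \ref{inv}(2), these
spaces are spanned by values of chord tangles. For such a tangle, $\Phi$ gives
the difference of the two diagrams obtained by attaching the two sides of the
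equation at the endpoints belonging to $Z$. In each of the cases (a)--(d) these
two diagrams are homotopic on $\Sigma$. This proves the claim.

Every $D\in ch(\Sigma)$ is obtained by closing up tangles in the disk with arcs
$\gamma_i^{\pm1}$. Let $z\in(TX)^G$ be the value of these tangles. If $f(D)=0$,
then $\mathrm{ev}(1\otimes z)=0$, and so $sD=\Phi(1\otimes z)=0$. Thus $s$
kills the kernel of $f$. If $F\in\cO^G$, then $1\otimes F=\mathrm{ev}(z')$ for
some $z'$, and $f(\Phi(z'))=f(s)F$. Thus $s$ kills the cokernel as well.
$\square$

\subsection{The generic point of the moduli space}

Setting all odd coordinates to zero maps $\cO$ onto the coordinate ring of
$\Hom(\pi,T)$, with nilpotent kernel. That ring is a domain; let $\mathbb K$ be
its field of fractions. So the nilradical of $\cO^G$ is prime. Let $R$ be the
localization of $\cO^G$ at this prime, and let $\n$ be the nilradical of $R$.

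The supertrace of an element of $T$ is $y(1-x_1)(1-x_2)$, so $f(s)$ is not
nilpotent. By proposition \ref{skein}, $R$ is therefore a localization of
$ch(\Sigma)/W$. In particular it is a Poisson algebra. The ideal $\n$ is
Poisson, since derivations preserve the nilradical in characteristic zero.

\begin{proposition}\label{generic}
The algebra $R$ satisfies the assumptions of proposition \ref{obstruction},
with $n=2g-2$ and $\kappa_2=2\kappa_1$.
\end{proposition}

\noindent{\bf Proof:} \emph{The algebra.} A homomorphism from $\pi$ to $G$
modulo scalars consists of two characters $\chi_1,\chi_2$ and four odd cocycles
$\theta_j^\pm$ with coefficients in $\chi_j^{\pm1}$. Since
$[\xi_j,\partial_j]=1$, the obstruction to lifting it to $G$ is, up to sign,
\[
Q=\langle\theta_1^+\cup\theta_1^-,[\Sigma]\rangle
+\langle\theta_2^+\cup\theta_2^-,[\Sigma]\rangle .
\]
So $\Hom(\pi,G)$ is given by these data, together with free invertible
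parameters $y_1,\dots,y_{2g}$, subject to the one equation $Q=0$.

The functions $\chi_j(\gamma_i)$ are invariant. Extend scalars to the field
$\mathbb K_0$ that they generate. The supergroup $G$ acts affinely on the odd
space $G/T$. Since $1-\chi_j(\gamma_1)$ is now invertible, $\rho(\gamma_1)$ has
a unique fixed point in $G/T$. Sending $\rho$ to this point is an equivariant
map to $G/T$. Its fibre over the base point is the slice
$\theta_j^\pm(\gamma_1)=0$. Hence $G$-invariant functions are the same as
$T$-invariant functions on the slice.

The cocycles vanishing on $\gamma_1$ map isomorphically onto
$H^1(\Sigma;\chi_j^{\pm1})$. This space has dimension $n=2g-2$ over
$\mathbb K_0$, because $H^0$ and $H^2$ vanish. Choose odd coordinates
$u^{(j)}_a$ on $H^1(\Sigma;\chi_j)$ and $v^{(j)}_a$ on
$H^1(\Sigma;\chi_j^{-1})$ that are dual under the cup product. Then
$Q=\omega_1+\omega_2$. The torus $T$ scales $u^{(j)}$ and $v^{(j)}$ by inverse
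characters, independently for $j=1,2$. So the invariant functions on the slice
form the algebra $\mathbb K_0[y_i^{\pm1}]\otimes S$, and $R=\mathbb K\otimes S$.

\emph{The bracket.} We use Goldman's description of the bracket \cite{Go},
\cite{AMR1}, which works over any coefficient ring. Given $F\in\cO^G$, lift it
to a function on $G^{2g}$ and differentiate. The result is a cellular $1$-chain
$dF$ on $\Sigma$ with coefficients in the local system $\g^*\otimes\cO$. It is
a cycle because $F$ is invariant, and a different lift changes it by a
boundary. If $F=f(D)$, then $dF$ is homologous to the cycle on the core of $D$
whose coefficient at a point is given by inserting an element of $\g$ there. So
(\ref{bracket}) says that, on the image of $f$, the bracket $\{F,F'\}$ is the
intersection number of $dF$ and $dF'$, with coefficients paired by $t$.

Let $F,F'$ be nilpotent elements of this image. Such elements generate $\n$,
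and the bracket on $\n/\n^2$ is $\mathbb K$-bilinear, so it is enough to treat
them. They are even, so they have lifts of order at least two in the odd
coordinates. Modulo terms of order two, $dF$ therefore has components only in
the odd directions of $\g$. There it is the differential of the quadratic part
of $F$, a cycle with coefficients in the local systems $\chi_j^{\pm1}$.

It follows that the quadratic part of $\{F,F'\}$ is computed from the quadratic
parts of $F$ and $F'$, using the intersection pairing of $H_1(\Sigma;\chi_j)$
with $H_1(\Sigma;\chi_j^{-1})$ and the odd part
\[
(\partial_1\otimes\xi_1-\xi_1\otimes\partial_1)
+2(\partial_2\otimes\xi_2-\xi_2\otimes\partial_2)
\]
of $t$. The intersection pairing is dual to the cup product. So the bracket on
$\n/\n^2$ is induced by the Poisson bracket on the exterior algebra whose only
nonzero values on generators are
\[
\{u^{(1)}_a,v^{(1)}_a\}=c,\qquad\{u^{(2)}_a,v^{(2)}_a\}=2c .
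\]
Here $c$ is a nonzero constant that depends only on conventions. The elements
$c^{-1}u^{(1)}_av^{(1)}_b$ and $(2c)^{-1}u^{(2)}_av^{(2)}_b$ then satisfy the
relations of matrix units. $\square$

\begin{theorem}\label{main}
Let $\Sigma$ be a closed oriented surface of genus at least two, and let $W$ be
as in definition \ref{Wdef}. Then the Poisson algebra $ch(\Sigma)/W$ has no
deformation quantization. In particular, $ch(\Sigma)$ has no local star
product.
\end{theorem}

\noindent{\bf Proof:} By lemma \ref{loc}, a quantization of $ch(\Sigma)/W$
would give one of $R$. Propositions \ref{obstruction} and \ref{generic} would
then give $\kappa_1^2=4\kappa_1^2$, which is false. A local star product on
$ch(\Sigma)$ would descend to $ch(\Sigma)/W$. $\square$

\begin{remark}
The relations defining $W$ do not depend on the surface. On every surface with
boundary their quotient is quantized by \cite{AMR2}. The failure comes from the
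equation $\omega_1+\omega_2=0$, which is imposed by the $2$-cell of the closed
surface. Without it, lemma \ref{hw}(2) is false. The relations are those of a
supergroup, so the theorem does not prevent the quantization of
$\mathcal M^G$ for a given simple group $G$.
\end{remark}

\begin{thebibliography}{AMR2}

\bibitem[Ag]{Ag} I. Agol, \emph{Tameness of hyperbolic 3-manifolds},
arXiv:math/0405568.

\bibitem[AM]{AM} J. E. Andersen and J. Mattes, \emph{Configuration space
integrals and universal Vassiliev invariants over closed surfaces},
arXiv:q-alg/9704019.

\bibitem[AMR1]{AMR1} J. E. Andersen, J. Mattes and N. Reshetikhin, \emph{The
Poisson structure on the moduli space of flat connections and chord diagrams},
Topology 35 (1996).

\bibitem[AMR2]{AMR2} J. E. Andersen, J. Mattes and N. Reshetikhin,
\emph{Quantization of the algebra of chord diagrams}, Math. Proc. Cambridge
Philos. Soc. 124 (1998); arXiv:q-alg/9701018.

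\bibitem[BF]{BF} P. Bellingeri and L. Funar, \emph{Braids on surfaces and
finite type invariants}, C. R. Math. Acad. Sci. Paris 338 (2004).

\bibitem[BBJ]{BBJ} D. Ben-Zvi, A. Brochier and D. Jordan, \emph{Quantum
character varieties and braided module categories}, Selecta Math. 24 (2018).

\bibitem[CG]{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming
of hyperbolic 3-manifolds}, J. Amer. Math. Soc. 19 (2006).

\bibitem[Ca]{Ca} R. D. Canary, \emph{A covering theorem for hyperbolic
3-manifolds and its applications}, Topology 35 (1996).

\bibitem[Go]{Go} W. M. Goldman, \emph{Invariant functions on Lie groups and
Hamiltonian flows of surface group representations}, Invent. Math. 85 (1986).

\bibitem[GMP]{GMP} J. Gonz\'alez-Meneses and L. Paris, \emph{Vassiliev
invariants for braids on surfaces}, Trans. Amer. Math. Soc. 356 (2004).

\bibitem[KW]{KW} I. Kapovich and R. Weidmann, \emph{Nielsen methods and groups
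acting on hyperbolic spaces}, Geom. Dedicata 98 (2003).

\bibitem[Li]{Li} J. Li, \emph{The space of surface group representations},
Manuscripta Math. 78 (1993).

\bibitem[LS]{LS} D. Li-Bland and P. \v Severa, \emph{On deformation
quantization of Poisson--Lie groups and moduli spaces of flat connections},
Int. Math. Res. Not. (2015).

\bibitem[Lie]{Lie} J. Lieberum, \emph{Universal Vassiliev invariants of links
in coverings of 3-manifolds}, arXiv:math/0105019.

\bibitem[LM]{LM} A. Lubotzky and A. R. Magid, \emph{Varieties of
representations of finitely generated groups}, Mem. Amer. Math. Soc. 336
(1985).

\bibitem[Ma]{Ma} O. Mathieu, \emph{Homologies associated with Poisson
structures}, in: Deformation theory and symplectic geometry (Ascona, 1996),
Kluwer, 1997.

\bibitem[Pu]{Pu} J. Pulmann, \emph{Pentagon equation in deformation
quantization of character varieties}, arXiv:2610.35446.

\bibitem[Va]{Va} V. A. Vassiliev, \emph{On invariants and homology of spaces of
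knots in arbitrary manifolds}, arXiv:math/9703207.

\end{thebibliography}

\end{document}
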